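# On the Ising threshold for the center of mass of spin vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the center of mass of $n$ Ising or higher-spin vectors in dimension $N$, with mutual overlap $q$ and overlap $R$ with an arbitrary direction $\mathbf B$, is asymptotically an Ising vector if and only if $|R|\le\sqrt q\,\langle|B_i|\rangle$. We also determine it beyond this threshold. The limits $n,N\to\infty$ are taken together, and the mutual overlaps may be fixed exactly for all $n=o(N/\ln^2N)$.

---

A macroscopic state of $N$ spins is often specified by two numbers: the overlap $R$ of a typical configuration $\mathbf J$ with a preferred direction $\mathbf B$, and the overlap $q$ between two typical configurations. Copelli, Bouten, Van den Broeck and Van Rompaey [1] considered the case where $\mathbf J$ and $\mathbf B$ are Ising vectors, with components $\pm1$. They found that the normalized center of mass of $n$ such configurations becomes Ising as $n\to\infty$. Their derivation sends $N$ to infinity first, applies the maximum entropy principle at one site, and uses a scaling ansatz for the Lagrange multipliers. A similar bimodality occurs in maximum entropy models of neural activity [2].

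In this letter we show that neither $\mathbf B$ nor the vectors $\mathbf J$ need be Ising. For a class of spins that we characterize exactly, the center of mass is Ising whenever some Ising vector is compatible with $R$ and $q$.

The proof covers exponentially many vectors, $n=e^{o(N)}$, when the overlaps have a small tolerance. It covers $n=o(N/\ln^2N)$ when they are exact, although more than $N$ Ising vectors can then never exist. By comparison, the rigorous theory of many replicas around a common center [3] lets $n$ grow, and the tolerances shrink, sufficiently slowly with $N$. The known counts with exact overlaps are more precise than the one we need, but they require fixed $n$ [4], $N$ above an unspecified power of $n$ [5], or, for $q=0$, $N\gg n^3$ [6,7].

To define the ensemble, let $\nu$ be a symmetric probability law whose support $\mathcal S$ is a finite set of integers containing $\pm1$, and put $\kappa=\max\mathcal S$. Under the measure $P$, the components $J^a_i$ ($a\le n$, $i\le N$) are independent with law $\nu$. We view them as a matrix with rows $\mathbf J^a$. Let $\mathbf B^2=N$, and let the empirical law of the $B_i$ converge to that of a variable $b$ with $\langle b^2\rangle=1$. We condition on the event $E$ that

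$$|\mathbf J^a\cdot\mathbf J^{a'}-Q|\le\Delta\quad(a<a'),\qquad |\mathbf J^a\cdot\mathbf B-T|\le\Delta'\quad(\text{all }a),\tag{1}$$

where $Q/N\to q$, $T/N\to R$, $\Delta,\Delta'=o(N)$, and $n\to\infty$ with $N$. With $\Delta_0=10\kappa^2\sqrt{N\ln n}$, we consider two regimes.

- **(H)** Hard constraints: $n=o(N/\ln^2N)$, $Q\equiv N \pmod 4$, and $\Delta\ge0$ is arbitrary. If $\mathbf B$ is Ising and $T\equiv N\pmod 2$, then $\Delta'\ge0$ is also arbitrary. Otherwise $\Delta'\ge\Delta_0$.
- **(S)** Soft constraints: $\ln n=o(N)$ and $\Delta,\Delta'\ge\Delta_0$.

The center of mass, its normalized version and its empirical law are

$$\mathbf y=\frac1n\sum_a\mathbf J^a,\qquad \mathbf Y=\sqrt N\,\frac{\mathbf y}{|\mathbf y|},\qquad \mu_N=\frac1N\sum_i\delta_{(B_i,y_i)}.$$

Averaging (1) gives, uniformly on $E$,

$$\mathbf y^2/N=q+o(1),\qquad \mathbf y\cdot\mathbf B/N=R+o(1).\tag{2}$$

We call the center of mass *Ising* if $N^{-1}\sum_i(|Y_i|-1)^2\to0$ in probability, given $E$. By (2), this is possible only when

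$$|R|\le R_c\equiv\sqrt q\,\langle|b|\rangle.\tag{3}$$

Let $\Lambda(h)=\ln\sum_s\nu(s)e^{hs}$. Its Legendre transform $I(y)=\sup_h[hy-\Lambda(h)]$ is even and continuous on $[-\kappa,\kappa]$. Define

$$V(R,q)=\min\big\{\langle I(y)\rangle:\ \langle by\rangle=R,\ \langle y^2\rangle=q\big\},\tag{4}$$

where the minimum runs over joint laws of $(b,y)$ with the given marginal for $b$ and with $|y|\le\kappa$. It is attained, by compactness, and mixing laws shows that $V$ is convex. For Ising spins, $-\langle I(y)\rangle$ is the familiar entropy term of the TAP free energy [3].

We assume throughout that $(R,q)$ is interior to the domain of $V$. This means $0<q<\kappa^2$ and $|R|<R_{\max}$, where $R_{\max}$ is the largest $\langle by\rangle$ compatible with $q$. If $|b|=1$, then $R_{\max}=R_c=\sqrt q$. Otherwise $R_{\max}>R_c$, since a little of $y^2$ can be moved from small to large values of $|b|$.

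Our result is the following. *In both regimes the constraints can be met for all large $N$, and*

$$\lim\frac1{nN}\ln P(E)=-V(R,q).\tag{5}$$

*For every weakly open set $U$ containing all minimizers of (4), there is a $c>0$ such that, for large $N$,*

$$P(\mu_N\notin U\mid E)\le e^{-cnN}.\tag{6}$$

*Suppose in addition that $g(s)=I(\sqrt s)$ is convex. This holds for Ising spins and for every uniform law on equally spaced values. Then:*

*(i) If $|R|\le R_c$, the center of mass is Ising and $V=I(\sqrt q)$.*

*(ii) If $|R|>R_c$, it is not Ising. There are constants $\gamma$ and $\rho\ne0$, fixed by the constraints in (4), such that in the limit law $y$ is, for $b\ne0$, the unique root with the sign of $\rho b$ of*

$$I'(y)=\gamma y+\rho b.\tag{7}$$

*For Ising spins this reads $y=\tanh(\gamma y+\rho b)$. On $\{b=0\}$, $|y|$ is constant.*

*(iii) If $|R|<R_c$ and $\Delta'/N$ tends to zero slowly enough, $\mu_N$ converges in probability to the law with*

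$$P(y\mid b)=\frac{1+\tanh\lambda b}{2}\,\delta(y-\sqrt q)+\frac{1-\tanh\lambda b}{2}\,\delta(y+\sqrt q),\qquad \langle b\tanh\lambda b\rangle=\frac R{\sqrt q}.\tag{8}$$

We first solve the variational problem, so that (i) and (ii) follow from (6). With $y=\Lambda'(h)$ and $h>0$, one has

$$g'(y^2)=\frac{h}{2\Lambda'(h)}.\tag{9}$$

Thus $g$ is analytic on $(0,\kappa^2)$ and $g'\to\infty$ at $\kappa^2$. If $g$ is convex, it is therefore strictly convex. For the uniform law on $d$ values with spacing $s_0$, the product formula for $\sinh$ gives

$$e^{\Lambda(h)}=\frac{\sinh(ds_0h/2)}{d\,\sinh(s_0h/2)}=\prod_{l\ge1,\ d\nmid l}\Big(1+\frac{h^2}{h_l^2}\Big),\qquad h_l=\frac{2\pi l}{ds_0}.$$

Hence $\Lambda'(h)/h=\sum_l2/(h^2+h_l^2)$ decreases and $g$ is convex. This use of purely imaginary zeros goes back to Newman [8].

Jensen's inequality now gives $\langle I(y)\rangle=\langle g(y^2)\rangle\ge g(q)$, with equality only if $y^2=q$ almost surely. When $|R|\le R_c$, equality is attained by $y=\sqrt q\,\tau\,\mathrm{sgn}\,b$, where $\tau$ is an independent sign of mean $R/R_c$ and $\mathrm{sgn}\,0=1$. Every minimizer then has $y^2=q$, which is (i).

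When $|R|>R_c$, no law satisfying the constraints has constant $y^2$. Let $(\rho,\gamma/2)$ be a subgradient of $V$ at the interior point $(R,q)$. A minimizer of (4) also minimizes $\langle I(y)-\gamma y^2/2-\rho by\rangle$ without the two constraints, so $y$ minimizes the integrand for almost every $b$. For $b\rho\neq0$ it has the sign of $\rho b$, and in all cases $s=y^2$ minimizes the strictly convex function

$$g(s)-\gamma s/2-|\rho b|\sqrt s.$$

So $|y|$ is a function of $|\rho b|$, the same for all minimizers, and $\rho\ne0$. For $b\neq0$ the stationarity condition is $2g'(y^2)-\gamma-|\rho b|/|y|=0$. Its left side increases from $-\infty$ to $+\infty$ as $|y|$ runs over $(0,\kappa)$. This proves (7), the uniqueness of the root, and (ii).

We turn to (5) and (6), beginning with the upper bound. Chernoff's inequality gives $P(y_i=y)\le e^{-nI(y)}$, and $\mathbf y$ has at most $(2\kappa n+1)^N=e^{o(nN)}$ possible values. Since the columns are independent, any set $A$ of values satisfies

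$$P(\mathbf y\in A)\le\exp\Big[-n\min_{\mathbf y\in A}\sum_iI(y_i)+o(nN)\Big].\tag{10}$$

Because $\mathbf B^2=N$, the laws $\mu_N$ are tight and $by$ is uniformly integrable. By (2), every limit of laws $\mu_N$ that occur on $E$ satisfies the constraints in (4). Hence $N^{-1}\sum_iI(y_i)\ge V-o(1)$ on $E$. A limit of laws outside $U$ is not a minimizer, so on $E\cap\{\mu_N\notin U\}$ the same average exceeds $V+2c$ for some $c>0$ and all large $N$. In view of (10), both (5) and (6) will follow from

$$\liminf\frac1{nN}\ln P(E)\ge-V(R,q).\tag{11}$$

To prove (11), we let most sites imitate a minimizer and keep a small reserve of sites with which to meet the constraints. If $\mathbf B$ is Ising we may take $\mathbf B=(1,\dots,1)$, since reversing columns together with the corresponding $B_i$ changes neither $P(E)$ nor $V$. Fix a small $\eta>0$ and define $(R',q')$ by

$$(1-\eta)(R',q')+\eta\,(0,\tfrac12)=(R,q).$$

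Take a minimizer of (4) at $(R',q')$. For each $y$ there is a law on $\mathcal S$ with mean $y$ and relative entropy $D(\cdot\|\nu)=I(y)$, namely an exponential tilt of $\nu$ or a point mass at $\pm\kappa$. Fix $\delta>0$. For a large prime $L$, round the weights of these laws to multiples of $1/L$, changing each mean and each relative entropy by at most $\delta$.

Only finitely many rounded laws $\nu_j$ arise. Let $m_j$ be the mean of $\nu_j$, let $w_j$ be the probability that $y$ leads to $\nu_j$, and let $b_j$ be the integral of $b$ over that event. Then

$$\sum_jw_jm_j^2=q'+O(\delta),\qquad \sum_jb_jm_j=R'+O(\delta),\qquad \sum_jw_jD(\nu_j\|\nu)\le V(R',q')+\delta.\tag{12}$$

Divide the sites into classes $C_j$ and a reserve $Z$ so that

$$\frac{|C_j|}N\to(1-\eta)w_j,\qquad \frac1N\sum_{C_j}B_i\to(1-\eta)b_j,\qquad \frac{|Z|}N\to\eta,\qquad \frac1N\sum_Z|B_i|\to\eta\langle|b|\rangle.$$

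For this, cut the $b$ axis into finitely many intervals whose endpoints are not atoms. Share out the sites of each interval in the proportions prescribed by $\eta$ and the joint law, and refine the intervals slowly as $N$ grows.

In regime (H), let $M$ be the least power of $L$ with $M\ge n$. Move $O(n)$ sites to $Z$ so that $4LM$ divides every $|C_j|$. This does not affect the limits.

Now put

$$Q_0=\sum_j|C_j|m_j^2,\qquad T_0=\sum_jm_j\sum_{C_j}B_i,\qquad k=\lfloor Q-Q_0\rfloor.$$

By (12), $k/N\to\eta/2+O(\delta)$ and $(T-T_0)/N\to O(\delta)$. We take $\delta$ much smaller than $\eta\langle|b|\rangle$, so that $|Z|/3\le k\le2|Z|/3$ for large $N$. Let $Z_1$ consist of the $k$ sites of $Z$ with the largest $|B_i|$, and let $Z_2=Z\setminus Z_1$. Then $\sum_{Z_1}|B_i|\ge|T-T_0|$. Reversing one sign at a time, we find $\sigma_i=\pm1$ with

$$\Big|T_0+\sum_{Z_1}\sigma_iB_i-T\Big|\le\max_i|B_i|\le\sqrt N.\tag{13}$$

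We shall show that in both regimes

$$\ln P(E)\ge-n\sum_j|C_j|\,D(\nu_j\|\nu)+n|Z|\ln\nu(1)-o(nN).\tag{14}$$

Letting $N\to\infty$, then $\delta\to0$, then $\eta\to0$ gives (11), because the convex function $V$ is continuous at $(R,q)$.

For soft constraints, the usual change of measure suffices. Let $P'$ make all entries independent, with law $\nu_j$ on $C_j$, equal to $\sigma_i$ on $Z_1$, and uniform on $\{\pm1\}$ on $Z_2$. The mean overlaps are within $1$ of $Q$ and within $\sqrt N$ of $T$. By Hoeffding's inequality, each overlap deviates from its mean by more than $t$ with probability at most $2e^{-t^2/(2\kappa^4N)}$. Taking $t=0.9\,\Delta_0$ and summing over the constraints gives $P'(E)\to1$. The entropy inequality $D(P'\|P)\ge-P'(E)\ln P(E)-\ln2$ then yields (14).

For hard constraints, about $n^2/2$ equations must hold exactly, and we replace independent entries by orthogonal arrays. An array with entries in $\mathbb Z_L$ is *orthogonal* if any two distinct rows show each ordered pair of symbols in equally many columns. We claim that, for $\ell\le N$ divisible by $LM$, the fraction $p$ of $n\times\ell$ arrays that are orthogonal satisfies

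$$\ln p\ge-K_L\,n^2\ln^2N,\tag{15}$$

where $K_L$ depends only on $L$.

The proof modifies the classical Kronecker construction of orthogonal arrays from difference schemes [9]. That construction repeats a block several times, which wastes entropy. We use different blocks that merely have the same pair statistics.

Define the *type* of an array as the list of numbers $c_{aa'}(\alpha,\alpha')$ of columns in which rows $a,a'$ show the symbols $\alpha,\alpha'$. Arrays with $m$ rows and at most $N$ columns have at most $(N+1)^{L^2m^2}$ types. By convexity of $x^L$, any set $\mathcal A$ of such arrays therefore provides at least

$$|\mathcal A|^L\,(N+1)^{-L^3m^2}\tag{16}$$

ordered $L$-tuples whose members share one type.

Call an array *balanced* if the difference of any two distinct rows takes every value in $\mathbb Z_L$ equally often. Write $M=L^r$ and $\ell=LM\ell_0$. For $0\le t\le r$, let $p_t$ be the fraction of balanced arrays of size $L^t\times L^t\ell_0$. Clearly $p_0=1$.

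Form a *stack* by placing $L$ balanced arrays of level $t-1$ one above another, as layers $u\in\mathbb Z_L$. Take $L$ stacks of the same type, labelled by $v\in\mathbb Z_L$. Add $uv$ to all entries in layer $u$ of stack $v$, and place the stacks side by side.

The result is balanced. Differences between rows of one layer are unchanged. For two rows in layers $u\ne u'$, the differences originally had the same histogram in every stack. In stack $v$ this histogram is shifted by $(u-u')v$, which runs through all of $\mathbb Z_L$, so the total histogram is flat.

The construction is injective, and (16) gives

$$p_t\ge p_{t-1}^{L^2}\,(N+1)^{-L^{2t+3}},\qquad\text{hence}\qquad \ln p_r\ge-rL^3M^2\ln(N+1).$$

Finally, place side by side $L$ balanced arrays of level $r$ and of one type, adding $v$ to every entry of the $v$-th. Rows $a,a'$ then show $(\alpha,\alpha')$ in

$$\sum_vc_{aa'}(\alpha-v,\alpha'-v)=\ell/L^2$$

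columns, since the sum counts the columns of one balanced array where the difference is $\alpha-\alpha'$. The resulting $M\times\ell$ array is orthogonal, and so are its first $n$ rows. One more use of (16) gives $\ln p\ge-(r+1)L^4M^2\ln(N+1)$. Since $M<Ln$, this proves (15).

We now fill the columns of each class $C_j$. Choose a map $\mathbb Z_L\to\mathcal S$ that carries the uniform law to $\nu_j$, and apply it entrywise to an orthogonal array. Every row of the image has empirical law exactly $\nu_j$. It has sum $|C_j|m_j$, and its scalar product with any other row is $|C_j|m_j^2$.

For independent entries of law $\nu_j$, the set of these images has probability at least $p$. On this set, the likelihood ratio of $\nu$ to $\nu_j$ is exactly $e^{-n|C_j|D(\nu_j\|\nu)}$. Its probability under $P$ is therefore at least

$$\exp\big[-n|C_j|\,D(\nu_j\|\nu)-K_Ln^2\ln^2N\big],\tag{17}$$

and the last term is $o(nN)$ in regime (H).

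On $Z_1$ we set $J_i^a=\sigma_i$ for all $a$. Since $Lm_j$ is an integer and $4L^2$ divides $|C_j|$, the number $Q_0$ is a multiple of $4$. Hence $k=Q-Q_0\equiv N\equiv|Z|\pmod4$, and $4$ divides $|Z_2|$.

On $Z_2$ we place $n$ mutually orthogonal Ising rows, each of sum zero. As in [10], these are obtained by joining Hadamard matrices of different orders. A Hadamard matrix of order $2(x+1)$ exists for every prime power $x\equiv1\pmod4$ [11], and orders can be doubled. Thus $2^{t-1}(5^l+1)$, with $t\ge2$ and $l\ge0$, is a Hadamard order, equal to $2^t$ times an odd number.

Let $2^{t_0}$ be the least power of two above $n$. For each $2\le t<t_0$, one of these orders lies in $(n,5n]$. Subtracting at most one for each $t$ in turn clears the binary digits of $|Z_2|$ below $2^{t_0}$. The remainder is a positive multiple of $2^{t_0}$, because $|Z_2|\ge\eta N/4>5nt_0$. So $|Z_2|$ is a sum of Hadamard orders larger than $n$. Normalize each matrix to have a constant first row, keep $n$ other rows, and join the blocks.

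Let $\mathcal F$ be the family of all matrices with the properties just described on the $C_j$, on $Z_1$ and on $Z_2$. All their mutual overlaps equal $Q_0+k=Q$. By (17), $\ln P(\mathcal F)$ is at least the right side of (14).

It remains to check the overlaps with $\mathbf B$. If $\mathbf B=(1,\dots,1)$ and $T\equiv N\pmod2$, then $T_0$ is even and $T-T_0\equiv k\pmod2$. The signs can then be chosen so that the left side of (13) vanishes. Every $\mathbf J^a\cdot\mathbf B$ equals $T$, and $\mathcal F\subset E$.

In the remaining case $\Delta'\ge\Delta_0$. Permute the columns at random within each $C_j$ and within $Z_2$. This preserves $\mathcal F$ and $P$, and by (13) the mean of $\mathbf J^a\cdot\mathbf B$ is within $\sqrt N$ of $T$.

In each block, reveal the entries of row $a$ in order of decreasing $|B_i|$. The conditional mean is affine in the newly revealed entry, with slope equal to $B_i$ minus the average of the later components of $\mathbf B$ in that block. The martingale increments are thus at most $4\kappa|B_i|$ in size, and Azuma's inequality gives

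$$\mathrm{Prob}\big(|\mathbf J^a\cdot\mathbf B-\text{mean}|>8\kappa\sqrt{N\ln n}\,\big)\le2/n^2.\tag{18}$$

For large $n$, at least half of each orbit in $\mathcal F$ therefore lies in $E$. This proves (14), and with it (5), (6), (i) and (ii).

The signs in (iii) are not fixed by (4), because they carry an entropy of order $N$ only. We find them by the standard argument for Gibbs conditioning [12], after a reduction by symmetry.

Let $E_0$ be the event that the mutual overlap constraints hold, and put $\xi=N^{-1}\sum_i\big||y_i|-\sqrt q\big|$. For each $\varepsilon>0$, strict convexity and (10) give $P(E_0,\ \xi>\varepsilon)\le e^{-nN[I(\sqrt q)+c]}$ for some $c>0$ and large $N$. Also $P(E)\ge e^{-nN[I(\sqrt q)+o(1)]}$ uniformly in $\Delta'\ge\Delta_0$, since $E$ grows with $\Delta'$. Hence there is a sequence $\varepsilon_N\to0$, independent of $\Delta'$, such that $G=E_0\cap\{\xi\le\varepsilon_N\}$ has conditional probability tending to one.

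Both $G$ and $P$ are invariant under permutations and sign changes of the columns, so it suffices to argue uniformly within each orbit. Choose a representative $X$ with column means $x_i\ge0$, and write $J^a_i=\tau_iX_{a,\pi(i)}$ with $\tau$ and $\pi$ uniform. Then $\mu_N$ is asymptotic to the empirical law of $(B_i,\sqrt q\,\tau_i)$. Put

$$W=\frac1N\sum_i\tau_iB_i-\frac R{\sqrt q}.$$

By (2), $E$ forces $W=o(1)$.

Conversely, $E_0$ gives $N^{-1}\sum_iX_{ai}x_i=q+o(1)$ for every $a$. Since $\xi\le\varepsilon_N$, every row of $X$ has mean $\sqrt q+o(1)$. Apply (18) with a single block and weights $\tau_iB_i$. For each $\tau$, at least half of the permutations then satisfy

$$\mathbf J^a\cdot\mathbf B=T+N\sqrt q\,W+o(N)\qquad\text{for all }a,$$

with an error bound that does not depend on $\tau$, on the orbit or on $\Delta'$.

The equation for $\lambda$ in (8) has a unique solution, as $\langle b\tanh\lambda b\rangle$ increases from $-\langle|b|\rangle$ to $\langle|b|\rangle$. Let $P_\lambda$ be the law of $(\tau,\pi)$ tilted by $e^{\lambda NW}$. Under $P_\lambda$ the $\tau_i$ are independent with means $\tanh\lambda B_i$, and $W\to0$ in probability. Thus $P_\lambda(E)\ge1/3$ if $\Delta'/N\to0$ slowly enough.

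On $E$ the tilting factor is $e^{o(N)}$. Within the orbit, every event $A$ therefore satisfies $P(A\mid E)\le e^{o(N)}P_\lambda(A)$. Under $P_\lambda$, Hoeffding's inequality bounds the probability of any fixed deviation of the empirical law from (8) by $e^{-cN}$. This proves (iii).

Our first application is the setting of [1], where both the spins and $\mathbf B$ are Ising. Condition (3) is then automatic. By (i), (2) and the exchangeability of the sites, the law of $B_1Y_1$ tends to

$$\tfrac12\big(1+R/\sqrt q\big)\,\delta_{+1}+\tfrac12\big(1-R/\sqrt q\big)\,\delta_{-1}.$$

This is the formula of [1]. It is now proved with $\Delta=\Delta'=0$ along every sequence $n\to\infty$, $n=o(N/\ln^2N)$.

The two congruences in (H) are necessary for these exact constraints. The one for $T$ is immediate. The one for $Q$ holds because the three Hamming distances between three Ising vectors have an even sum. Moreover the Gram matrix of the $\mathbf J^a$ is positive definite, so $n\le N$. Our range is thus within a factor of about $\ln^2N$ of the largest conceivable one.

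In combinatorial terms, these matrices are equidistant codes of constant weight. By (5) their number is $e^{nN[\ln2-I(\sqrt q)+o(1)]}$. In a typical one, almost all columns have one of the two weights $n(1\pm\sqrt q)/2+o(n)$.

A second application concerns directions that are not Ising. For Gaussian components, $R_c=\sqrt{2q/\pi}$. On the line $q=R$ singled out in [1], the center of mass is therefore Ising exactly up to $q=2/\pi$.

The other phase is explicit for a diluted direction, with a fraction $f<1$ of components equal to $\pm f^{-1/2}$ and the rest zero. Here $R_c=\sqrt{fq}$. Above it, (ii) and the two constraints give $|y|=|R|/\sqrt f$ on the support of $\mathbf B$, and $|y|=\sqrt{(q-R^2)/(1-f)}$ elsewhere. The two magnitudes separate continuously from $\sqrt q$ at the threshold.

A third application concerns the spins themselves. Vectors with components uniform on $\{-1,0,1\}$, or on $\{\pm1,\pm3\}$, have an Ising center of mass under the same condition (3).

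The convexity of $g$ cannot be dropped. If it fails, some $q$ is a weighted mean of two values of $y^2$ for which the mean of $g$ is below $g(q)$. Giving $y$ an independent symmetric sign shows that $V(0,q)<g(q)$, so by (6) the center of mass is not Ising. Convexity of $g$ is therefore necessary and sufficient for (i) to hold at every $q$.

For example, take $\nu(\pm1)=\theta/2$ and $\nu(0)=1-\theta$. Then $\Lambda'(h)/h=\theta+\theta(1-3\theta)h^2/6+O(h^4)$. By (9), the Ising property fails at small $q$ when $\theta<1/3$.

We end with the limits of the result. Exact overlaps with $n$ between the orders $N/\ln^2N$ and $N$ remain open. For a general $\mathbf B$, the law of the signs (8) has been established only for slowly vanishing $\Delta'/N$, whereas (i) and (ii) hold throughout both regimes. Finally, as stressed in [1], the solution sets of disordered learning problems are constrained by more than their overlaps, and we make no claim about them.
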